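\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\bf A Short Proof of Han's Bound\\ for the Weak Dirac Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Han proved that among any $n$ non-collinear points in the plane, one lies on at least $\lceil\frac n3\rceil+1$ connecting lines. We give a short reweighting proof, whose only tools are the Cauchy--Binet formula and the discriminant of a quadratic.
\end{abstract}

\section{Introduction}

Throughout, $\mathcal P=\{P_1,\dots,P_n\}$ is a set of $n$ points in the plane, not all on one line, so that $n\ge3$. The lines containing two or more of these points form the set $\mathcal L(\mathcal P)$, and $d(P)$ counts those which pass through $P$. A \emph{triangle} is a set of three non-collinear points of $\mathcal P$. Its \emph{sides} are the three lines joining them in pairs.

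In 1951, Dirac \cite{Dirac} asked whether some point of $\mathcal P$ always has $d(P)$ as large as about $\frac n2$. Ten years later Erd\H os \cite{Erdos} asked for any linear bound.

\begin{conjecture}[\textbf{Weak Dirac Conjecture}]
There is an absolute constant $c>0$ such that $\max_{P\in\mathcal P}d(P)\ge cn$.
\end{conjecture}

Beck \cite{Beck} and Szemer\'edi and Trotter \cite{ST} confirmed this in 1983. Payne and Wood \cite{PW} later reached $c=\frac1{37}$, and Pham and Phi \cite{PP} reached $c=\frac1{26}$. In 2017, Han \cite{Han} obtained the bound $\lceil\frac n3\rceil+1$ from Bojanowski's form \cite{Bojanowski} of the next result; see also \cite{deZeeuw}.

\begin{theorem}[\textbf{Langer's Inequality} \cite{Langer}]\label{thm:langer}
If no line contains more than $\frac{2n}3$ points of $\mathcal P$, then $\sum_{P\in\mathcal P}d(P)\ge\frac{n(n+3)}3$.
\end{theorem}

Langer's proof rests on an orbifold Bogomolov--Miyaoka--Yau inequality. In 2026, de Borbon and Panov \cite{dBP} and then Kroeker and Lund \cite{KL} gave much more elementary proofs, valid in every dimension. These are the simplest earlier proofs that we know, and the closest to ours. Both first move the points into a special position, by the Kempf--Ness theorem in \cite{dBP}, and by the following version of a theorem of Barthe \cite{Barthe} in \cite{KL}.

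\begin{theorem}[\textbf{Isotropic Position}, see {\cite[Lemma 2.1]{KL}}]\label{thm:iso}
Let $v_1,\dots,v_n$ be nonzero vectors in $\mathbb C^3$, with at most $\frac n3\dim U$ of them in any subspace $U$. For every $\eta>0$ there is an invertible matrix $A$ such that, with $u_i=Av_i/\|Av_i\|$, all eigenvalues of $\sum_iu_iu_i^*$ are at most $\frac n3+\eta$.
\end{theorem}

They then compare two spectral estimates for $\sum|\langle u_i,u_j\rangle|^2$, one for the whole set and one for each line.

Our proof uses neither Theorem~\ref{thm:langer} nor Theorem~\ref{thm:iso}. It needs no change of coordinates, no spectral theorem and no compactness argument. We observe that if every $d(P)$ is small, then however the points are weighted, some point belongs to a large share of the triangles. Repeatedly lowering the weight of such a point would make the total mass of the triangles decay faster than is possible. This gives Han's theorem in full.

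\begin{theorem}\label{thm:main}
Some point $P\in\mathcal P$ has $d(P)\ge\lceil\frac n3\rceil+1$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

For $P_i=(x_i,y_i)$ put $v_i=(1,x_i,y_i)^{\mathsf T}$. Three points are collinear exactly when the determinant of their vectors is zero. Given weights $w_1,\dots,w_n$, define the \emph{mass} of the triangle $P_aP_bP_c$ to be $w_aw_bw_c\det(v_a,v_b,v_c)^2$. By the Cauchy--Binet formula, the total mass of all triangles is
\begin{equation}\label{eq:CB}
M=\sum_{a<b<c}w_aw_bw_c\det(v_a,v_b,v_c)^2=\det\Bigl(\sum_iw_iv_iv_i^{\mathsf T}\Bigr).
\end{equation}
This is a polynomial identity, so it holds for complex weights too.

For positive weights, let $p_i$ be the fraction of $M$ coming from triangles with vertex $P_i$. For $L\in\mathcal L(\mathcal P)$, let $s_L>0$ be the fraction coming from triangles with side $L$. A triangle has three vertices and three sides, so
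\begin{equation}\label{eq:three}
\sum_ip_i=\sum_Ls_L=3.
\end{equation}

\begin{lemma}\label{lem:share}
For all positive weights, $\sum_i\bigl(d(P_i)-1\bigr)p_i^2\ge3$.
\end{lemma}

\begin{proof}
Fix $L\in\mathcal L(\mathcal P)$ and multiply the weights of the points on $L$ by $1+t$. A triangle has $0$, $1$ or $2$ vertices on $L$, and its mass is multiplied by $1$, $1+t$ or $1+2t+t^2$ accordingly. Hence $M$ is multiplied by
\[
1+\Bigl(\sum_{P_i\in L}p_i\Bigr)t+s_Lt^2 .
\]
Let $t\in\mathbb C$ be a root of this quadratic. With the new weights, the matrix in \eqref{eq:CB} has a nonzero vector $z\in\mathbb C^3$ in its kernel. Multiplying that matrix by $\bar z^{\mathsf T}$ on the left and by $z$ on the right gives
\[
\sum_iw_i|v_i^{\mathsf T}z|^2+t\sum_{P_i\in L}w_i|v_i^{\mathsf T}z|^2=0 .
\]
Both sums are real, and the first is positive because the $v_i$ span $\mathbb C^3$. So $t$ is real, and the discriminant is nonnegative: $4s_L\le(\sum_{P_i\in L}p_i)^2$.

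Now sum over $L$. The point $P_i$ lies on $d(P_i)$ lines, and two distinct points lie on exactly one, so \eqref{eq:three} gives
\[
12\le\sum_L\Bigl(\sum_{P_i\in L}p_i\Bigr)^2
=\sum_id(P_i)p_i^2+\sum_{i\ne j}p_ip_j
=\sum_i\bigl(d(P_i)-1\bigr)p_i^2+9.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:greedy}
Suppose that no line contains more than $\frac{2n}3$ points of $\mathcal P$. If the real numbers $m_1,\dots,m_n$ have sum $N$, then some triangle $P_aP_bP_c$ has $m_a+m_b+m_c\le\frac{3N}n$.
\end{lemma}

\begin{proof}
Relabel so that $m_1\le\dots\le m_n$, and let $P_j$ be the first point off the line $P_1P_2$. Cut the list $m_1,m_1,m_1,\dots,m_n,m_n,m_n$ into three consecutive blocks of length $n$. Since $n\ge3$ and $2n\ge3(j-1)$, the entries of the three blocks are at least $m_1$, $m_2$ and $m_j$ respectively. Thus $3N\ge n(m_1+m_2+m_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
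Put $k=\max_id(P_i)-1\ge1$. As $k$ is an integer, it is enough to show that $k\ge\frac n3$. If some line contains more than $\frac{2n}3$ points, then a point $P\in\mathcal P$ off that line has $d(P)>\frac{2n}3\ge\frac n3+1$. So we may assume that Lemma~\ref{lem:greedy} applies.

For all positive weights, Lemma~\ref{lem:share} and \eqref{eq:three} give $3\le k\sum_ip_i^2\le3k\max_ip_i$, that is,
\begin{equation}\label{eq:heavy}
\max_ip_i\ge\frac1k.
\end{equation}

Fix $0<q<1$ and start with all weights equal to $1$. At this stage let $M_0$ be the total mass and $\mu>0$ the least mass of a triangle. In each of $N$ rounds, choose a point whose current $p_i$ is largest, and multiply its weight by $q$. This multiplies $M$ by $1-(1-q)p_i\le1-\frac{1-q}k$.

Apply Lemma~\ref{lem:greedy}, with $m_i$ the number of times that $P_i$ was chosen. It gives a triangle whose final mass is at least $\mu q^{3N/n}$. Therefore
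\[
\mu\,q^{3N/n}\le M_0\Bigl(1-\frac{1-q}k\Bigr)^N .
\]
Taking $N$th roots and letting $N\to\infty$, we get $q^{3/n}\le1-\frac{1-q}k$, or
\[
k\ge\frac{1-q}{1-q^{3/n}} .
\]
The right-hand side tends to $\frac n3$ as $q\to1$.
\end{proof}

\begin{remark}
The argument also proves Theorem~\ref{thm:langer}. By Lemma~\ref{lem:share}, inequality \eqref{eq:heavy} holds for the number $k\ge1$ defined by $3k^2=\sum_i(d(P_i)-1)$. The reweighting uses nothing else about $k$, so $k\ge\frac n3$ and $\sum_id(P_i)\ge\frac{n^2}3+n$.
\end{remark}

\subsection*{Acknowledgements}
Several ideas above are borrowed. The polynomial \eqref{eq:CB} is the one used by Barthe \cite{Barthe}, and our rounds can be viewed as descent steps for his minimisation problem. Iterative reweighting is familiar from Chazelle and Welzl \cite{CW} and from matrix scaling \cite{LSW}. The real-root argument is the standard one for determinantal polynomials; see \cite{COSW}. In coordinates where $\sum_iw_iv_iv_i^{\mathsf T}$ is the identity, our discriminant inequality becomes the rank-two frame inequality used in \cite{dBP,KL}. Lemma~\ref{lem:share} corresponds to the non-positivity of the Hirzebruch quadratic form of \cite{dBP} at $(p_1,\dots,p_n)$. The triangle in Lemma~\ref{lem:greedy} is the one chosen by the matroid greedy algorithm \cite{Edmonds}.

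\begin{thebibliography}{99}

\bibitem{Barthe} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.

\bibitem{Beck} J. Beck. On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry. \emph{Combinatorica}, 3:281--297, 1983.

\bibitem{Bojanowski} R. Bojanowski. \emph{Zastosowania uog\'olnionej nier\'owno\'sci Bogomolova--Miyaoka--Yau}. Master's thesis, University of Warsaw, 2003.

\bibitem{dBP} M. de Borbon and D. Panov. The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections. arXiv:2601.15430, 2026.

\bibitem{CW} B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.}, 4:467--489, 1989.

\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner. Homogeneous multivariate polynomials with the half-plane property. \emph{Adv. in Appl. Math.}, 32:88--187, 2004.

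\bibitem{Dirac} G. A. Dirac. Collinearity properties of sets of points. \emph{Quart. J. Math. Oxford Ser. (2)}, 2:221--227, 1951.

\bibitem{Edmonds} J. Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming}, 1:127--136, 1971.

\bibitem{Erdos} P. Erd\H os. Some unsolved problems. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 6:221--254, 1961.

\bibitem{Han} Z. Han. A note on the weak Dirac conjecture. \emph{Electron. J. Combin.}, 24(1):\#P1.63, 2017.

\bibitem{KL} M. E. Kroeker and B. Lund. Ordinary lines, point degrees, and matroid density. arXiv:2610.21415, 2026.

\bibitem{Langer} A. Langer. Logarithmic orbifold Euler numbers of surfaces with applications. \emph{Proc. London Math. Soc.}, 86:358--396, 2003.

\bibitem{LSW} N. Linial, A. Samorodnitsky and A. Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica}, 20:545--568, 2000.

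\bibitem{PW} M. S. Payne and D. R. Wood. Progress on Dirac's conjecture. \emph{Electron. J. Combin.}, 21(2):\#P2.12, 2014.

\bibitem{PP} H. H. Pham and T. C. Phi. A new progress on weak Dirac conjecture. Preprint, 2016.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter. Extremal problems in discrete geometry. \emph{Combinatorica}, 3:381--392, 1983.

\bibitem{deZeeuw} F. de Zeeuw. Spanned lines and Langer's inequality. arXiv:1802.08015, 2018.

\end{thebibliography}

\end{document}
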